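\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim~\theclaim]}{\end{proof}}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{Sharp double-exponential Ramsey numbers\\ of tight cycles and other triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_k(H)$ be the $k$-color Ramsey number of a triple system $H$.
Brada\v{c}, Fox and Sudakov proved that $R_k(H)$ either is at most
$2^{k^{O(1)}}$ or lies between $2^{2^{\lfloor k/2\rfloor}}$ and
$2^{2^{O(k\log k)}}$. We find the constant in the top exponent in two
cases. For the tight cycle $C_n$ of any length $n\ge8$ not divisible by
three,
\[
 R_k(C_n)=2^{\varphi^{\,k+O(\log k)}}\,n ,
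\]
where $\varphi=(1+\sqrt5)/2$ and the error term is uniform in $n$.
We also give a triple system $G$ on eleven vertices with
$R_k(G)=2^{2^{k/2+O(\log k)}}$. Hence the constant $1/2$ in the theorem
of Brada\v{c}, Fox and Sudakov is best possible.
\end{abstract}

\section{Introduction}

Haxell, \L uczak, Peng, R\"odl, Ruci\'nski and Skokan~\cite{HLPRRS}
showed that divisibility by three governs the two-color Ramsey number of
a tight cycle. The \emph{tight cycle} $C_n$ has $n\ge4$ cyclically ordered
vertices, and its edges are the $n$ sets of three consecutive vertices.
Its two-color Ramsey number is asymptotic to $4n/3$ when $3\mid n$, and
to $2n$ otherwise.

For a triple system, or \emph{$3$-graph}, $H$ let $R_k(H)$ be the least $N$
such that every $k$-coloring of the complete $3$-graph $K_N^{(3)}$ has a
monochromatic copy of $H$. Cao and Wang~\cite{CW} proved, as a case of a
theorem on set-colorings, that $R_k(C_n)=\tau n+o(n)$ with $\tau\le k$
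when $k$ is fixed and $3\mid n$. Their theorem omits the other lengths,
which play the part of the odd cycles in graphs. For a long odd cycle,
Jenssen and Skokan~\cite{JS} confirmed the value $2^{k-1}(n-1)+1$
conjectured by Bondy and Erd\H{o}s.

Axenovich, Gy\'arf\'as, Liu and Mubayi~\cite{AGLM} asked for which
$3$-graphs $R_k(H)$ is double exponential in $k$, and which jumps this
function exhibits. Brada\v{c}, Fox and Sudakov~\cite{BFS} found a class
$\mathcal U$, defined in Section~3, such that $R_k(H)\le2^{k^{O(1)}}$ for
$H\in\mathcal U$, while
\begin{equation}\label{eq:BFS}
 2^{2^{\lfloor k/2\rfloor}}\le R_k(H)\le2^{2^{O(k\log k)}}
 \qquad\text{for }H\notin\mathcal U .
\end{equation}
The cycles $C_n$ with $3\nmid n$ lie outside $\mathcal U$. Two questions
remain. What is the true top exponent for these cycles? Is the lower
bound in \eqref{eq:BFS} the true size of the jump? We answer the first
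for all $n\ge8$, and the second up to $O(\log k)$ in the top exponent.

We write $[N]=\{1,\ldots,N\}$, abbreviate $\{x,y,z\}$ to $xyz$, and take
$\log$ to base two. The notation $H\to H'$ means that there is a
\emph{homomorphism}, a map of vertices that takes each edge of $H$ onto
an edge of $H'$. Let $D$ be the $3$-graph on six vertices with edges
\[
 xya,\quad xya',\quad xaa',\qquad xyb,\quad xyb',\quad ybb' .
\]

\begin{theorem}\label{thm:cycles}
Let $\varphi=(1+\sqrt5)/2$.
\begin{enumerate}[label=(\roman*)]
\item There is an absolute constant $K$ such that, for every $k\ge4$ and
every $n\ge8$ with $3\nmid n$,
\[
 2^{\varphi^{k-4}/k-1}\,n\ \le\ R_k(C_n)\ \le\ 2^{Kk^2\varphi^k}\,n .
\]
\item If $C_n\to H\to D$ for some $n$ with $3\nmid n$, then
$\log\log R_k(H)=k\log\varphi+O_H(\log k)$.
\end{enumerate}
\end{theorem}

Part~(i) assumes no relation between $n$ and $k$. It applies to a fixed
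cycle with many colors and to long cycles with $k$ fixed. Part~(ii)
includes $H=D$. Since $\log\varphi=0.694\ldots$, these $3$-graphs do not
attain the lower bound in \eqref{eq:BFS}. A tight path with two added
edges does.

\begin{theorem}\label{thm:jump}
Let $G$ be the $3$-graph on $[11]$ with edges $\{i,i+1,i+2\}$ for
$1\le i\le9$, together with $\{1,4,8\}$ and $\{1,5,11\}$. There is an
absolute constant $K$ such that, for every $k\ge2$,
\[
 2^{2^{\lfloor k/2\rfloor}}\ \le\ R_k(G)\ \le\ 2^{Kk^42^{k/2}} .
\]
Thus the least value of $\liminf_{k\to\infty}(\log R_k(H))^{1/k}$ over all
$H\notin\mathcal U$ is exactly $\sqrt2$.
\end{theorem}

We know of no earlier $3$-graph outside $\mathcal U$ for which the top
exponent was determined asymptotically. Both upper bounds come from one
procedure, which selects vertices as in the argument of Erd\H{o}s and
Rado~\cite{ER}. Like the on-line version of Conlon, Fox and
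Sudakov~\cite{CFS}, it fixes the colors of only a few triples. The new
point is that each selected vertex has a pair of disjoint sets of colors,
and that the choice of the vertex can be used to keep one of them small.

Several other ideas are borrowed. The lower bound in
Theorem~\ref{thm:cycles} uses the stepping-up method of Erd\H{o}s and
Hajnal, as in \cite{AGLM,BFS}. It also uses the description of $3$-graphs
without these cycles due to Kam\v{c}ev, Letzter and
Pokrovskiy~\cite{KLP}, which Sankar~\cite{Sankar} generalized. The golden
ratio occurs in a related problem on set systems solved by K\"orner and
Simonyi~\cite{KS}, and Claim~\ref{cl:tilings} is a variant of their
construction. Claims~\ref{cl:blowup} and~\ref{cl:close} adapt
supersaturation~\cite{Erdos} and dependent random choice~\cite{FS}. The
proof of Theorem~\ref{thm:jump} uses greedy vector
balancing~\cite{Spencer} and a count modeled on Hansel's bound for covers
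by complete bipartite graphs~\cite{Hansel}.

The next example shows that Theorem~\ref{thm:cycles}(i) needs some lower
bound on $n$.

\begin{example}
The cycle $C_4$ is $K_4^{(3)}$. The coloring in \cite[Section~3]{AGLM}
gives $R_{2k}(C_4)>2^{r_k-1}$, where $r_k$ is the $k$-color Ramsey number
of the graph triangle. A recent construction of OpenAI, extended by
Steiner~\cite{Steiner}, shows that $r_k$ is superexponential. Hence
$k^{-1}\log\log R_k(C_4)\to\infty$. The lengths five and seven are the
only ones not divisible by three for which we leave the limit of
$k^{-1}\log\log R_k(C_n)$ undecided. Our lower bound holds for them too.
\end{example}

\section{The proof of Theorem~\ref{thm:cycles}}

We start with the lower bounds. A \emph{tiling} of $[k]$ is a partition
into single cells and dominoes $\{c,c+1\}$. We call $c$ the \emph{left
cell} of this domino and $c+1$ its \emph{right cell}. The number $T_k$ of
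tilings satisfies $T_0=T_1=1$ and $T_k=T_{k-1}+T_{k-2}$. Hence
\begin{equation}\label{eq:fib}
 \varphi^{k-1}\le T_k=\sum_{2f+g=k}\binom{f+g}{f}\le\varphi^k .
\end{equation}

\begin{claim}\label{cl:tilings}
There is a list of at least $T_k/(k/2+1)$ tilings of $[k]$ with the
following property. If $\alpha$ precedes $\beta$, then some single cell of
$\alpha$ is a left cell of $\beta$, and some single cell of $\alpha$ is a
right cell of $\beta$.
\end{claim}
\begin{claimproof}
For each $f\le k/2$, classify the tilings with $f$ dominoes by the sum of
their left cells modulo $f+1$, and keep a largest class. List the kept
tilings in nondecreasing order of $f$.

Suppose that $\alpha$ precedes $\beta$ and that the dominoes of $\alpha$
cover all left cells of $\beta$. No two of these cells are adjacent, so
they lie in different dominoes of $\alpha$. Thus both tilings have the
same number $f$ of dominoes, and we have a bijection between their
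dominoes. Each left cell of $\beta$ exceeds the corresponding left cell of
$\alpha$ by $0$ or $1$. The sum of these differences lies in $[0,f]$ and is
divisible by $f+1$. So it is zero and $\alpha=\beta$, a contradiction. For
right cells the argument is the same, with differences $0$ or $-1$.
\end{claimproof}

Apply Claim~\ref{cl:tilings} to $[k-3]$, obtaining
$\alpha_1,\ldots,\alpha_L$ with $L\ge\varphi^{k-4}/k$. For distinct
$x,y\in\{0,\ldots,2^L-1\}$, let $\delta(x,y)\in[L]$ be the most significant
binary digit in which they differ. If $x<y<z$, then $\delta(x,y)$ and
$\delta(y,z)$ are different, and $\delta(x,z)$ is the larger of them. Give
$xyz$ a color and an \emph{apex} as follows.
\begin{itemize}
\item If $\delta(x,y)<\delta(y,z)$, the apex is $z$. The color is a single
cell of $\alpha_{\delta(x,y)}$ that is a right cell of
$\alpha_{\delta(y,z)}$.
\item If $\delta(x,y)>\delta(y,z)$, the apex is $x$. The color is a single
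cell of $\alpha_{\delta(y,z)}$ that is a left cell of
$\alpha_{\delta(x,y)}$.
\end{itemize}
Let $u<v$ lie in an edge of color $c$. The apex of this edge is $u$, is
$v$, or is neither, according as $c$ is a left, right or single cell of
$\alpha_{\delta(u,v)}$. This gives the following property.
\begin{itemize}
\item[(P)] If two edges of one color share a pair, then each vertex of the
pair is the apex of both edges or of neither.
\end{itemize}
Suppose that $C_n$ maps to a color class with property (P). Each vertex of
$C_n$ is sent to the apex in all three of its edges or in none. Every edge
has exactly one apex, so $3\mid n$. This proves the lower bound in~(ii).

For (i), replace each vertex by a cluster of $n-1$ vertices. A triple
meeting three clusters inherits its color and apex, and (P) persists. If a
triple has exactly two vertices in one cluster, let its third vertex be
the apex. Give it one of two new colors, according as the apex lies in an
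earlier or a later cluster. These two colors also satisfy (P). Use one
last color for the triples inside clusters. Its components are too small
to contain $C_n$. Hence $R_k(C_n)>(n-1)2^L\ge2^{L-1}n$ whenever
$3\nmid n$.

We turn to the upper bounds. Let $\chi$ be a $k$-coloring of $K_m^{(3)}$
such that $D$ maps to no color class. Three vertices $u,u',u''$ form a
\emph{$c$-triangle at $v$} if $vuu'$, $vuu''$ and $vu'u''$ all have color
$c$. The assumption on $\chi$ says that
\begin{equation}\label{eq:noD}
 \text{if $y$ is in a $c$-triangle at $x$, then $x$ is in no $c$-triangle at $y$.}
\end{equation}

The following procedure maintains a nonempty \emph{reservoir} $S$ and a
list of \emph{pivots} $v_1,\ldots,v_p$ outside $S$. Some pairs
$(i,c)\in[p]\times[k]$ are \emph{anchored}. Such a pair has an anchor
$a_{i,c}\notin S$ with
\[
 \chi(v_i\,a_{i,c}\,w)=c\qquad\text{for all }w\in S .
\]
Initially $S=[m]$ and $p=0$. While $|S|\ge2$, perform Step~A if possible
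and Step~B otherwise.

\emph{Step A.} Suppose that for some unanchored $(i,c)$ and some $v\in S$,
at least $|S|/(8kp)$ vertices $w\in S\setminus\{v\}$ satisfy
$\chi(v_ivw)=c$. Anchor $(i,c)$ with $a_{i,c}=v$, and replace $S$ by the
set of these $w$.

\emph{Step B.} Call a pair $vw\subseteq S$ \emph{covered} if
$(i,\chi(v_ivw))$ is anchored for every $i\le p$. As Step~A is impossible,
each $v\in S$ is in at most $|S|/8$ uncovered pairs. For distinct
$v,w\in S$ put
\[
\begin{aligned}
 Q(vw)&=\{\chi(v_ivw):i\le p\},\\
 P(v,w)&=\{c\notin Q(vw): w\text{ is in a $c$-triangle at $v$ that is contained in }S\}.
\end{aligned}
\]
By \eqref{eq:noD}, the sets $P(v,w)$, $P(w,v)$ and $Q(vw)$ are pairwise
disjoint. The \emph{type} of $(v,w)$ records these three sets and, for
each $c\in Q(vw)$, the least $i$ with $\chi(v_ivw)=c$. There are at most
$(p+3)^k$ types.

Choose a vector $\omega\in\mathbb R^k$, by a rule to be specified in each
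application. Call $(v,w)$ \emph{light} if
\[
 \sum_{c\in P(v,w)}\omega_c\le\sum_{c\in P(w,v)}\omega_c .
\]
At least one order of each pair is light. Hence some $v$ has at least
$(|S|-1)/2\ge|S|/4$ light pairs $(v,w)$. At least $|S|/8$ of these are
covered, and at least $|S|/(8(p+3)^k)$ of the covered ones have the same
type. Make $v$ the next pivot, say $v_j$, and replace $S$ by the set of
the corresponding $w$. Write $P_j,P'_j,Q_j$ for the common values of
$P(v,w),P(w,v),Q(vw)$. Fix a vertex $w_j$ of the new reservoir, and put
\[
 c_{ij}=\chi(v_iv_jw_j)\qquad(i<j).
\]

\begin{claim}\label{cl:pivots}
For $i<j$ we have $c_{ij}\in P_i\cap Q_j$, and $(i,c_{ij})$ is anchored
before $v_j$ is chosen. If the procedure ends with at most $M$ pivots,
where $M\ge1$, then $\log m\le3kM\log(8kM)$.
\end{claim}
\begin{claimproof}
Put $c=c_{ij}$. By definition $c\in Q_j$. The pair $v_jw_j$ was covered,
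so $(i,c)$ was anchored before $v_j$ was chosen. Thus $a_{i,c},v_j,w_j$
form a $c$-triangle at $v_i$. All three vertices were in the reservoir
just after $v_i$ was chosen. Hence $c\in P_i$ unless $c\in Q_i$.

Suppose that $c\in Q_i$, and let $h<i$ be the index recorded for $c$ in
the type chosen with $v_i$. Then $\chi(v_hv_iv_j)=\chi(v_hv_iw_j)=c$, so
$v_h,v_j,w_j$ form a $c$-triangle at $v_i$. The pair $v_iv_j$ was covered
when $v_i$ was chosen, so $(h,c)$ was already anchored at that time.
Therefore $a_{h,c},v_i,v_j$ form a $c$-triangle at $v_h$. This contradicts
\eqref{eq:noD} for $v_h$ and $v_i$.

Step~A occurs at most $kM$ times and divides $|S|$ by at most $8kM$.
Step~B occurs at most $M$ times and divides $|S|$ by at most $8(M+3)^k$.
The procedure ends with $|S|=1$, which gives the bound on $m$.
\end{claimproof}

For the present theorem always take $\omega=(1,\ldots,1)$. Then
$|P_j|\le|P'_j|$, and disjointness gives $2|P_j|+|Q_j|\le k$.

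We use the skew form of Bollob\'as's inequality, due to
Frankl~\cite{Frankl} and Kalai~\cite{Kalai}. It states that a sequence of
pairs $(X_i,Y_i)$ with $|X_i|=f$, $|Y_i|=g$, $X_i\cap Y_i=\emptyset$, and
$X_i\cap Y_j\ne\emptyset$ for all $i<j$ has at most $\binom{f+g}{f}$ terms.
By Claim~\ref{cl:pivots} it applies to the pairs $(P_j,Q_j)$ of any given
sizes. By \eqref{eq:fib} the number of pivots is at most
\[
 \sum_{2f+g\le k}\binom{f+g}{f}=\sum_{j=0}^kT_j\le\varphi^{k+2}.
\]
Claim~\ref{cl:pivots} now gives $\log m=O(k^2\varphi^k)$. We may therefore
fix an integer $m\ge3$ with $\log m=O(k^2\varphi^k)$ such that $D$ maps to
a color class of every $k$-coloring of $K_m^{(3)}$.

The cyclic sequences
\[
 (x,y,b,b',y,x,a,a')\qquad\text{and}\qquad(x,y,a,x,a',y,x,b,y,b')
\]
show that $C_8\to D$ and $C_{10}\to D$. Repeating three consecutive terms
increases the length by three. Hence $C_\ell\to D$ for all $\ell\ge8$ with
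$3\nmid\ell$.

It remains to turn homomorphisms into copies at a cost polynomial in $m$.
Let $\mathcal A\subseteq[N]^v$ have density $\theta$, and choose
$X_1,\ldots,X_v\in[N]^t$ independently and uniformly. Jensen's inequality,
applied to one coordinate at a time, gives
\begin{equation}\label{eq:box}
 \mathbb P(\text{every choice of one entry from each $X_i$ lies in }\mathcal A)
 \ge\theta^{\,t^v}.
\end{equation}
An \emph{ordered edge} is a member of $[N]^3$ with distinct entries. It
has the color of the underlying triple.

\begin{claim}\label{cl:blowup}
Let $H$ be a $3$-graph on $[h]$ containing the edge $\{1,2,3\}$. Suppose
that $H$ maps to a color class of every $k$-coloring of $K_m^{(3)}$. In a
$k$-coloring of $K_N^{(3)}$, let $U_1,\ldots,U_J$ be monochromatic sets of
ordered edges that together miss at most $N^3/(4m^3)$ ordered edges.
There is a constant $K_h$, depending only on $h$, such that the following
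holds when $N\ge(mJ)^{K_h}$. For some $j$ there are disjoint two-element
sets $V_1,\ldots,V_h$ such that every choice of $y_i\in V_i$ is a copy of
$H$ in the color of $U_j$, with $(y_1,y_2,y_3)\in U_j$.
\end{claim}
\begin{claimproof}
Choose a map $\xi\colon[m]\to[N]$ uniformly. It fails to be injective with
probability at most $m^2/N\le1/4$. Its image contains a missed ordered
edge with probability at most $1/4$. If neither happens, there are
$\psi\colon[h]\to[m]$ and $j\in[J]$ such that $\xi\circ\psi$ maps $H$ to
the color class of $U_j$ and sends $(1,2,3)$ into $U_j$. Fix $\psi$ and
$j$ for which this event has probability at least $\theta=1/(2Jm^h)$.

The event depends only on the at most $h$ values $\xi(s)$ with
$s\in\psi([h])$. Apply \eqref{eq:box} to these coordinates with $t=2h$.
The resulting probability is at least $\theta^{(2h)^h}$. Two of the sampled
entries coincide with probability at most $4h^4/N$, which is smaller if
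$K_h$ is large. So there are disjoint sets $X_s$ of size $2h$, for
$s\in\psi([h])$, all of whose transversals satisfy the event. Choose
disjoint two-element sets $V_i\subseteq X_{\psi(i)}$. They have the
required property because $\psi$ is injective on each edge of $H$.
\end{claimproof}

Taking the $U_j$ to be the $k$ color classes gives
\begin{equation}\label{eq:fixed}
 R_k(H)\le(mk)^{K_h}
\end{equation}
for $H$ and $m$ as in Claim~\ref{cl:blowup}. This completes the proof
of~(ii). To make the constant in (i) independent of $n$, we choose the
sets $U_j$ so that a short cycle can be lengthened. A \emph{tight path} is
a sequence of distinct vertices in which any three consecutive ones form
an edge. Write $\mu$ for density in $\Omega=[N]^3$.

\begin{claim}\label{cl:close}
Let $0<\rho<1$ and $q=\rho^8$, and suppose that $3n<q^2N/20$. Every set $E$
of ordered edges of color $c$ with $\mu(E)\ge\rho$ has a subset $U$ with
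$\mu(U)\ge q/4$ and the following property. Let $j\ge1$, and take a tight
path of color $c$ on $n-3(4j-1)\ge6$ vertices whose first three and last
three vertices form members of $U$. Then this path extends to a copy of
$C_n$ in color $c$.
\end{claim}
\begin{claimproof}
Define a graph on $\Omega$, with loops allowed, by joining $\mathbf x$ and
$\mathbf y$ when
$\{x_1,y_1\}\times\{x_2,y_2\}\times\{x_3,y_3\}\subseteq E$. If adjacent
triples are vertex-disjoint, then $x_1x_2x_3y_1y_2y_3$ is a tight path of
color $c$. By \eqref{eq:box}, the adjacent pairs have density at least $q$
in $\Omega^2$.

Put $\eta=q^2/20$, and call a pair \emph{poor} if its common neighborhood
has density less than $\eta$. Let $Y\subseteq E$ be the neighborhood of a
uniformly random member of $\Omega$. Let $\pi$ be the density in
$\Omega^2$ of the poor pairs in $Y^2$. Then $\mathbb E\mu(Y)^2\ge q^2$ and
$\mathbb E\pi\le\eta$. Fix $Y$ with $\mu(Y)^2-10\pi\ge q^2/2$, so that
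$\mu(Y)\ge q/2$ and $\pi\le\mu(Y)^2/10$.

Let $U$ consist of the members of $Y$ that form poor pairs with at most a
fifth of $Y$. Then $\mu(U)\ge\mu(Y)/2\ge q/4>\eta$. For
$\mathbf x,\mathbf y\in U$, at least three fifths of $Y$ is poor with
neither of them. So we can build a four-step walk from $\mathbf x$ to
$\mathbf y$ by choosing its middle triple and then the other two. Each
choice is made from a set of density at least $\eta$.

The triples that meet a given set of at most $n$ vertices have density at
most $3n/N<\eta$. We can therefore make all the following choices disjoint
from one another and from the given path. Choose $j-1$ further members of
$U$. Join the last triple of the path to its first triple, through these
members, by $j$ four-step walks. This adds $4j-1$ triples and closes the
cycle.
\end{claimproof}

Now let $n\ge8$ with $3\nmid n$, and write $n=\ell+12j$ with
$8\le\ell<20$ and $j\ge0$. Then $C_\ell\to D$. Put $\rho=1/(4km^3)$ and
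$N=(km)^{K'}n$, where $K'$ is a large absolute integer, and take any
$k$-coloring of $K_N^{(3)}$.

In each color, repeatedly remove a set $U$ given by Claim~\ref{cl:close}
until the remaining ordered edges have density less than $\rho$. We obtain
$J\le4\rho^{-8}$ sets, which miss at most $N^3/(4m^3)$ ordered edges. If
$K'$ is large, the hypotheses of Claims~\ref{cl:blowup} and~\ref{cl:close}
both hold. Claim~\ref{cl:blowup} with $H=C_\ell$ gives one of these sets
$U$ and pairs $V_i=\{y_i,y'_i\}$ for $i\in[\ell]$.

If $j=0$, then $y_1\cdots y_\ell$ is the required cycle. Otherwise
$y_1\cdots y_\ell y'_1y'_2y'_3$ is a tight path in the color of $U$. It has
$\ell+3=n-3(4j-1)$ vertices, and its first and last triples are in $U$.
Claim~\ref{cl:close} extends it to $C_n$. Thus
$R_k(C_n)\le(km)^{K'}n\le2^{Kk^2\varphi^k}n$. \qed

\section{The proof of Theorem~\ref{thm:jump}}

We first recall the class $\mathcal U$ from \cite{BFS}. A set
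$W\subseteq V(H)$ with $2\le|W|<|V(H)|$ is \emph{collapsible} if no edge
meets it in exactly two vertices. Write $H/W$ for the $3$-graph obtained
by deleting the edges inside $W$ and identifying $W$ to one vertex. The
class $\mathcal U$ is the smallest one with the following two properties.
It contains every $3$-graph that has a vertex set meeting each edge
exactly once. It contains $H$ whenever $W$ is collapsible and both $H/W$
and $H[W]$ belong to $\mathcal U$. By \eqref{eq:BFS}, the lower bound
follows from the next claim.

\begin{claim}\label{cl:notU}
The $3$-graph $G$ does not belong to $\mathcal U$.
\end{claim}
\begin{claimproof}
We show by induction that every $H\in\mathcal U$ with at least two
vertices has a vertex partition into at least two parts, and a union $Z$
of parts, with the following property. Each edge either lies in one part,
or meets three parts and has exactly one vertex in $Z$. If some set meets
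each edge exactly once, take it as $Z$ and use singleton parts. Otherwise
$H/W\in\mathcal U$ for some collapsible $W$. Take the partition for $H/W$
and replace the identified vertex by $W$.

Suppose that $G$ has such a partition. If one of the edges $\{i,i+1,i+2\}$
lies in a part, then so do its neighbors on the path. Then all of $[11]$
lies in that part, which is impossible. So each of these nine edges meets
three parts and has exactly one vertex in $Z$. It follows that $Z$ is a
residue class modulo three.

No edge has exactly two vertices in $Z$. The edge $\{1,4,8\}$ therefore
rules out residue one, and $\{1,5,11\}$ rules out residue two. Hence both
of these edges miss $Z$, and each lies in a part. They share the vertex
$1$, so $4$ and $5$ are in the same part. But $\{3,4,5\}$ meets three
parts, a contradiction.
\end{claimproof}

For the upper bound, let $F$ be the $3$-graph on $x,a,v,w,w',u,u'$ with
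edges
\[
 xav,\quad xaw,\quad xaw',\quad xau,\quad xau',\qquad
 xww',\quad vwu,\quad vw'u' .
\]
Sending $1,\ldots,11$ to the terms of
\[
 (y,x,a,a',x,a,y,x,b,y,b')\qquad\text{and}\qquad(v,a,x,w,w',x,a,u,x,a,u')
\]
shows that $G\to D$ and $G\to F$, respectively. Let $\chi$ be a
$k$-coloring of $K_m^{(3)}$ such that $G$ maps to no color class. Then
neither $D$ nor $F$ maps to a color class. By \eqref{eq:fixed}, it suffices
to prove that $\log m=O(k^42^{k/2})$.

Run the procedure of Section~2 with the following rule for $\omega$. Put
$\Delta_j=\mathbf 1_{P_j}-\mathbf 1_{P'_j}\in\{-1,0,1\}^k$, and divide the
indices into consecutive blocks of length $k^3$. When choosing $v_j$, let
$\omega$ be the sum of the $\Delta_i$ over the earlier indices $i$ in the
block of $j$. Lightness means that $\langle\omega,\Delta_j\rangle\le0$.
Hence $\|\omega+\Delta_j\|_2^2\le\|\omega\|_2^2+k$, and the sum over any
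initial segment of a block has norm at most $k^2$.

Let $p$ be the final number of pivots. For a color $c$, define the
disjoint sets
\[
 A_c=\{j\in[p]:c\in P_j\},\qquad A'_c=\{j\in[p]:c\in P'_j\}.
\]
An interval $I\subseteq[p]$ consists of at most $|I|/k^3$ whole blocks, an
initial segment of a block, and a difference of two initial segments of a
block. Some of these pieces may be empty. Therefore
\begin{equation}\label{eq:balance}
 |I\cap A_c|-|I\cap A'_c|\le|I|/k+3k^2 .
\end{equation}
A \emph{gap} of color $c$ is a maximal interval contained in
$[p]\setminus(A_c\cup A'_c)$.

\begin{claim}\label{cl:gap}
For each $i$ and $c$, all $j>i$ with $c_{ij}=c$ lie in a single gap of
color $c$.
\end{claim}
\begin{claimproof}
If $c_{ij}=c$, then $c\in Q_j$, so $j$ lies in a gap. Suppose that
$i<j<l<j'$, with $c_{ij}=c_{ij'}=c$ and $l\in A_c\cup A'_c$. Let $S$ be the
reservoir from which $v_l$ was chosen. By Claim~\ref{cl:pivots}, the pair
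$(i,c)$ was anchored before that time. So $\chi(v_ia_{i,c}y)=c$ for all
$y\in S$.

Put $v=v_l$, $w=v_{j'}$ and $w'=w_{j'}$. Both $w$ and $w'$ remained in the
reservoir after $v_l$ was chosen. As $c\in P_l\cup P'_l$, each of the pairs
$vw$ and $vw'$ lies in a triple of color $c$ inside $S$. Call these
triples $vwu$ and $vw'u'$. Also $\chi(v_iww')=c_{ij'}=c$. With $x=v_i$ and
$a=a_{i,c}$ we have mapped $F$ to color class $c$, a contradiction.
\end{claimproof}

We bound $p$ by a weighted count of pairs of indices. Assume that
$p\ge3k^3$, and put $d=3k^2+1$ and $\lambda=2k/(k+1)$. Give the pair $i<j$
the weight $1/(j-i+d)$. The total weight is
\begin{equation}\label{eq:total}
 \sum_{s=1}^{p-1}\frac{p-s}{s+d}
 =(p+d)\sum_{s=1}^{p-1}\frac1{s+d}-(p-1)
 \ge p\ln\frac{p}{d+1}-p .
\end{equation}

Fix a color $c$ and one of its gaps $\{y+1,\ldots,y+g\}$. Let
$i_1>\cdots>i_f$ be the indices $i$ for which $c_{ij}=c$ for some $j>i$ in
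this gap. They belong to $A_c$ by Claim~\ref{cl:pivots}, so they are at
most $y$. The interval $I=[i_t,y]$ contains at least $t$ members of $A_c$.
Since $A_c$ and $A'_c$ are disjoint, \eqref{eq:balance} gives
$2t\le(1+1/k)|I|+3k^2$. Hence $|I|\ge\lambda t-3k^2$, and the pair
$(i_t,y+s)$ has weight at most $1/(\lambda t+s)$.

So the pairs $i<j$ with $c_{ij}=c$ and $j$ in this gap have total weight at
most
\[
 \int_0^f\!\!\int_0^g\frac{\mathrm ds\,\mathrm dt}{\lambda t+s}
 =\frac{(\lambda f+g)\ln(\lambda f+g)-\lambda f\ln(\lambda f)-g\ln g}{\lambda}
 \le\frac{\ln2}{\lambda}\,(\lambda f+g).
\]
Here $0\ln0=0$, and the last step uses that the binary entropy function is
at most $\ln2$.

Now sum over the gaps of color $c$. By Claim~\ref{cl:gap} the numbers $f$
add up to at most $|A_c|$. The numbers $g$ add up to $p-|A_c|-|A'_c|$.
Since $\lambda\le2$, inequality \eqref{eq:balance} with $I=[p]$ bounds the
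weight of all pairs with $c_{ij}=c$ by
\[
 \frac{\ln2}{\lambda}\bigl(p+|A_c|-|A'_c|\bigr)
 \le\frac{\ln2}{2}\Bigl(1+\frac1k\Bigr)\Bigl(1+\frac2k\Bigr)p
 \le\frac{\ln2}{2}\Bigl(1+\frac5k\Bigr)p .
\]
Adding over the $k$ colors and comparing with \eqref{eq:total}, we get
\[
 \ln\frac{p}{d+1}-1\le\frac{(k+5)\ln2}{2}.
\]
Thus $p=O(k^22^{k/2})$, and this bound also holds when $p<3k^3$.
Claim~\ref{cl:pivots} gives $\log m=O(k^42^{k/2})$, which proves the upper
bound. The last assertion of the theorem follows from this bound,
Claim~\ref{cl:notU} and \eqref{eq:BFS}. \qed

\begin{thebibliography}{99}

\bibitem{AGLM} M.~Axenovich, A.~Gy\'arf\'as, H.~Liu, D.~Mubayi,
Multicolor Ramsey numbers for triple systems,
Discrete Math. 322 (2014) 69--77.

\bibitem{BFS} D.~Brada\v{c}, J.~Fox, B.~Sudakov,
The growth rate of multicolor Ramsey numbers of $3$-graphs,
arXiv:2312.13965.

\bibitem{CW} X.~Cao, C.~Wang,
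Ramsey numbers of fixed-length cycles, paths and stars in set-colored
triple systems, arXiv:2611.31290.

\bibitem{CFS} D.~Conlon, J.~Fox, B.~Sudakov,
Hypergraph Ramsey numbers, J. Amer. Math. Soc. 23 (2010) 247--266.

\bibitem{Erdos} P.~Erd\H{o}s,
On extremal problems of graphs and generalized graphs,
Israel J. Math. 2 (1964) 183--190.

\bibitem{ER} P.~Erd\H{o}s, R.~Rado,
Combinatorial theorems on classifications of subsets of a given set,
Proc. London Math. Soc. (3) 2 (1952) 417--439.

\bibitem{FS} J.~Fox, B.~Sudakov, Dependent random choice,
Random Structures Algorithms 38 (2011) 68--99.

\bibitem{Frankl} P.~Frankl, An extremal problem for two families of sets,
European J. Combin. 3 (1982) 125--127.

\bibitem{Hansel} G.~Hansel,
Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une
fonction bool\'eenne sym\'etrique de $n$ variables,
C. R. Acad. Sci. Paris 258 (1964) 6037--6040.

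\bibitem{HLPRRS} P.~E. Haxell, T.~\L uczak, Y.~Peng, V.~R\"odl,
A.~Ruci\'nski, J.~Skokan,
The Ramsey number for $3$-uniform tight hypergraph cycles,
Combin. Probab. Comput. 18 (2009) 165--203.

\bibitem{JS} M.~Jenssen, J.~Skokan,
Exact Ramsey numbers of odd cycles via nonlinear optimisation,
Adv. Math. 376 (2021) 107444.

\bibitem{Kalai} G.~Kalai, Intersection patterns of convex sets,
Israel J. Math. 48 (1984) 161--174.

\bibitem{KLP} N.~Kam\v{c}ev, S.~Letzter, A.~Pokrovskiy,
The Tur\'an density of tight cycles in three-uniform hypergraphs,
Int. Math. Res. Not. (2024).

\bibitem{KS} J.~K\"orner, G.~Simonyi,
A Sperner-type theorem and qualitative independence,
J. Combin. Theory Ser. A 59 (1992) 90--103.

\bibitem{Sankar} M.~Sankar,
The Tur\'an density of $4$-uniform tight cycles,
Adv. Comb. 2026:4, arXiv:2411.01782.

\bibitem{Spencer} J.~Spencer, Balancing games,
J. Combin. Theory Ser. B 23 (1977) 68--74.

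\bibitem{Steiner} R.~Steiner,
Multicolor Ramsey numbers of odd cycles are superexponential,
arXiv:2608.02537.

\end{thebibliography}
\end{document}
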